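\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\mubar}{\overline{\mu}}
\newcommand{\nubar}{\overline{\nu}}
\newcommand{\xibar}{\overline{\xi}}
\newcommand{\etabar}{\overline{\eta}}
\newcommand{\thbar}{\overline{\theta}}
\newcommand{\sibar}{\overline{\sigma}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\un}{\mathrm{un}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\age}{age}

\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

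\title[A Short Proof of the Gerby One-leg Vertex Formula]{A Short Proof of the Formula for the Gerby One-leg Orbifold Gromov-Witten Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zong's formula for the one-leg orbifold Gromov-Witten vertex with a $\bZ_m$-gerby leg has two parts: the dependence on the framing, and a linear system that determines the vertex at framing zero. We give a shorter proof of the formula. The linear system, previously obtained by localization on nontrivial gerbes, turns out to be the framing formula evaluated at zeros of the disk factor. Its invertibility reduces to that of a triangular matrix. No characters of wreath products are needed.
\end{abstract}
\maketitle

\section{Introduction}

The topological vertex \cite{AKMV,LLLZ} reduces the Gromov-Witten theory of a toric Calabi-Yau 3-fold to cubic Hodge integrals, and Ross \cite{Ros} extended this reduction to orbifolds. When the vertex has a single leg, and that leg has generic isotropy $\bZ_m$, the resulting integrals were determined by Zong \cite{Zong}. His formula is the geometric input to the gerby Gopakumar-Mari\~no-Vafa formula of Ross and Zong \cite{RZ}.

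The proof in \cite{Zong,RZ} has four steps. Localization on $\bP^1\times\cB\bZ_m$ expresses a change of framing through rubber integrals. These integrals are identified with wreath Hurwitz numbers and evaluated by the characters of $\bZ_m\wr S_d$. Localization on each of the $m-1$ nontrivial $\bZ_m$-gerbes over $\bP^1$, a method of Cadman and Cavalieri \cite{CC}, then gives linear equations for the vertex at framing zero. Finally the equations are shown to be independent, in \cite{Zong} by a nested block decomposition and an iterated elimination.

In this paper we prove the same formula and keep only the first of these steps. The main observation is that the third step is unnecessary. The disk factor in the definition of the vertex has evident zeros at the framings $-s/m$, and at these zeros the framing formula becomes exactly the equation that was obtained from the $s$-th gerbe (Lemma \ref{lem:zero}). For the fourth step, we take divided differences of rows and find a triangular matrix (Lemma \ref{lem:inv}). For the second, we show directly that the rubber series is an exponential, so that only zero-dimensional rubber spaces have to be counted.

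Several ingredients are borrowed. The auxiliary integral of Section 2.3 is that of \cite{Zong}, which follows Liu, Liu and Zhou \cite{LLZ1}. Lemma \ref{lem:untw} is also from \cite{Zong}, as are the specialization of variables and the grouping of rows in Lemma \ref{lem:inv}. The use of different fixed points in the target of the branch morphism goes back to \cite[\S 7]{LLZ1} and \cite[\S 5]{LLZ2}, and colored cut-and-join operators appear in \cite{ZZ}. No result of \cite{Zong,RZ} is assumed. We rely on virtual localization, the branch morphism, orbifold Riemann-Roch, Mumford's relation and the one-point $\lambda_g$ integral, all of which are recalled where they are used.

\subsection{The vertex formula}
\subsubsection{Dependence on the framing}
We represent elements of $\bZ_m$ by $0,\dots,m-1$ and put $\ii^{\,a}=e^{\pi\ii a/2}$. A \emph{weighted partition} is a multiset $\mubar=\{(\mu_i,k_i)\}_{i=1}^{l(\mubar)}$ with $\mu_i\geq1$ and $k_i\in\bZ_m$. Its size is $|\mubar|=\sum\mu_i$, and $l'(\mubar)$ is the number of parts with $k_i=0$. We call $\mubar$ \emph{untwisted} if every $k_i$ is zero and \emph{twisted} if no $k_i$ is zero. Put
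$$-\mubar=\{(\mu_i,-k_i)\},\qquad T^s\mubar=\{(\mu_i,k_i+s\mu_i)\},\qquad Z_{\mubar}=|\Aut(\mubar)|\prod_i m\mu_i .$$
The letter $\gamma$ denotes a tuple of nonzero elements of $\bZ_m$, of length $l(\gamma)$. Sums over $\gamma$ are taken up to reordering, and $\gamma!=|\Aut(\gamma)|$. Set $\epsilon(0)=1$ and $\epsilon(k)=\frac{2k}{m}-1$ for $0<k<m$. Write $\epsilon(\mubar)=\sum\epsilon(k_i)$ and $\epsilon(\gamma)=\sum\epsilon(\gamma_j)$.

Let $L$ be the line bundle on $\cB\bZ_m$ whose pullback has age $k/m$ at a marking of monodromy $k$. For $M\in\{L,L^{-1},\cO\}$, let $E^M=(R^1\pi_*f^*M)^\vee$ be the Hodge bundle on the space of stable maps to $\cB\bZ_m$, and put
$$\Lambda^{M}(u)=\sum_j(-1)^jc_j(E^M)\,u^{\rk E^M-j}.$$
Let $\bar\psi_i$ be the cotangent classes of the coarse curve. Let $\delta$ be $1$ on the component that parametrizes trivial $\bZ_m$-covers and $0$ elsewhere. The \emph{disk factor} is
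\begin{equation}\label{eq:disk}
P_{(n,k)}(\tau)=\frac{(\tau+1)^{\delta_{0,k}}}{n!}\prod_{j=0}^{n-1}\Big(n\tau+\frac km+j\Big),
\end{equation}
and the vertex of \cite{Zong} is
\begin{equation}\label{eq:G}
\begin{split}
G_{g,\mubar,\gamma}(\tau)={}&\frac{\ii^{\,|\mubar|+\epsilon(\mubar)}}{|\Aut(\mubar)|}\prod_iP_{(\mu_i,k_i)}(\tau)\\
&\cdot\int_{\Mbar_{g,\gamma+k}(\cB\bZ_m)}
\frac{\Lambda^{L}(\tau)\Lambda^{L^{-1}}(-\tau-1)\Lambda^{\cO}(1)}{(-\tau(\tau+1))^{\delta}\prod_i(1-\mu_i\bar\psi_i)} .
\end{split}
\end{equation}
Here $\gamma+k$ is $\gamma$ followed by the $k_i$, and $\bar\psi_i$ belongs to $k_i$. In the unstable cases the Hodge bundles are zero and
\begin{equation}\label{eq:unstable}
\begin{split}
\int_{\Mbar_{0,(0)}(\cB\bZ_m)}\frac1{1-n\bar\psi_1}&=\frac1{mn^2},\\
\int_{\Mbar_{0,(k,-k)}(\cB\bZ_m)}\frac1{(1-n_1\bar\psi_1)(1-n_2\bar\psi_2)}&=\frac1{m(n_1+n_2)},
\end{split}
\end{equation}
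where $n_2=0$ is allowed. If $\delta=1$ then every $k_i$ is zero, and $\tau(\tau+1)$ divides $P_{(n,0)}$. So \eqref{eq:G} is a polynomial in the \emph{framing} $\tau$, which we treat as a variable.

With $p_{\mubar}=\prod p_{(\mu_i,k_i)}$ and $x_\gamma=\prod x_{\gamma_j}$, define
\begin{align*}
G(\tau)&=\sum_{g,\,\mubar\neq\emptyset,\,\gamma}\lambda^{2g-2+l(\mubar)+l(\gamma)}G_{g,\mubar,\gamma}(\tau)\,p_{\mubar}\frac{x_\gamma}{\gamma!},\\
G^\bullet(\tau)&=\exp G(\tau)=\sum_{\mubar}G^\bullet_{\mubar}(\tau)\,p_{\mubar}
=\sum_{\chi,\mubar,\gamma}\lambda^{-\chi+l(\mubar)+l(\gamma)}G^\bullet_{\chi,\mubar,\gamma}(\tau)\,p_{\mubar}\frac{x_\gamma}{\gamma!}.
\end{align*}
Thus $G^\bullet_{\mubar}(\tau)$ is the series denoted by $G^\bullet_{\mubar}(\lambda;\tau;x)_m$ in \cite{Zong}.

Let $\cY=\bP^1\times\cB\bZ_m$. Let $\Mbar^{\sim}_{\chi,\gamma}(\nubar,\mubar)$ be the space of possibly disconnected rubber maps to $\cY$ with profiles $\nubar$ over $0$ and $\mubar$ over $\infty$ (see Section 2.1), and let $\psi^0,\psi^\infty$ be its target cotangent classes. We call $N=-\chi+l(\nubar)+l(\mubar)+l(\gamma)$ its \emph{index}. Define
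\begin{equation}\label{eq:R}
\begin{split}
R_{\chi,\gamma}(\nubar,\mubar)&=\frac1{|\Aut(\nubar)||\Aut(\mubar)|}\int_{[\Mbar^{\sim}_{\chi,\gamma}(\nubar,\mubar)]^\vir}(\psi^0)^{N-1},\\
\Phi^\bullet_{\nubar,\mubar}(t;x)&=\sum_{\chi,\gamma}t^NR_{\chi,\gamma}(\nubar,\mubar)\frac{x_\gamma}{\gamma!}.
\end{split}
\end{equation}
By convention, the only nonzero terms with $N\leq0$ are $R_{2l(\mubar),\emptyset}(-\mubar,\mubar)=1/Z_{\mubar}$. Put $\tilde x_a=\ii^{\,1-2a/m}x_a=\ii^{\,-\epsilon(a)}x_a$. Let $G_d(\tau)$ be the column vector $(G^\bullet_{\mubar}(\tau))_{|\mubar|=d}$, and let $\Phi_d(\tau)$ be the square matrix with entries
$$\Phi_d^{\mubar,\nubar}(\tau)=Z_{\nubar}\,\Phi^\bullet_{-\nubar,\mubar}(-\ii\tau\lambda;\tilde x),\qquad|\mubar|=|\nubar|=d.$$

\begin{Theorem}[{\cite[Theorem 1]{Zong}}]\label{thm:1}
The matrix $\Phi_d(\tau)$ has inverse $\Phi_d(-\tau)$, and $G_d(\tau)=\Phi_d(\tau)^{-1}G_d(0)$. That is,
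$$G^\bullet_{\mubar}(\tau)=\sum_{|\nubar|=|\mubar|}G^\bullet_{\nubar}(0)\,Z_{\nubar}\,\Phi^\bullet_{-\nubar,\mubar}(\ii\tau\lambda;\tilde x).$$
\end{Theorem}

\subsubsection{The initial value}
Let $B_d$ be the set of twisted $\etabar$ with $1\leq|\etabar|\leq d$. Given $\etabar\in B_d$, let $n$ be the largest size of a part and put $c=\gcd(m,n)$. The \emph{leading part} of $\etabar$ is the part $(n,h)$ of size $n$ for which $(h\bmod c,\,h)$ is lexicographically least. Put
$$\rho=\rho(\etabar)=(h\bmod c)\in\{0,\dots,c-1\}.$$
Let $\etabar^\flat$ be obtained from $\etabar$ by replacing one copy of $(n,h)$ with $(n,h-\rho)$. The congruence $ns\equiv h-\rho\pmod m$ has $c$ solutions
$$0\leq s_0<s_1<\dots<s_{c-1}<m,$$
and we put $s(\etabar)=s_\rho$. This is nonzero, since $s_\rho=0$ would force $\rho=0$ and $h=0$.

Let $C_d$ be the family of pairs $(\mubar,s)=(T^{-s(\etabar)}\etabar^\flat,\,s(\etabar))$, indexed by $\etabar\in B_d$. For $(\mubar,s)\in C_d$ and $\thbar\in B_d\cup\{\emptyset\}$, put
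\begin{equation}\label{eq:matrix}
\tilde\Phi_d^{(\mubar,s),\thbar}=\sum_{\substack{\xibar\text{ untwisted}\\|\xibar|+|\thbar|=|\mubar|}}
G^\bullet_{\xibar}(0)\,Z_{\xibar\sqcup\thbar}\,\Phi^\bullet_{-T^{-s}(\xibar\sqcup\thbar),\mubar}\Big(-\frac{\ii s}{m}\lambda;\tilde x\Big).
\end{equation}
Let $\tilde\Phi_d$ be the square matrix formed by the columns $\thbar\in B_d$, let $\beta_d$ be the negative of the column $\thbar=\emptyset$, and let $G'_d=(G^\bullet_{\thbar}(0))_{\thbar\in B_d}$. These are the objects with the same names in \cite{Zong}, where $-T^s$ is written $w^s$ and \eqref{eq:matrix} is split into three cases.

\begin{Theorem}[{\cite[Theorem 2]{Zong}}]\label{thm:2}
The matrix $\tilde\Phi_d$ is invertible over the fraction field of $\bC[[\lambda,x]]$, and
$$G'_d=\tilde\Phi_d^{-1}\beta_d .$$
Moreover, for $\xibar$ untwisted and $\thbar$ twisted,
\begin{equation}\label{eq:untw}
G^\bullet_{\xibar\sqcup\thbar}(0)=G^\bullet_{\xibar}(0)\,G^\bullet_{\thbar}(0),\qquad
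G^\bullet_{\xibar}(0)=\frac1{|\Aut(\xibar)|}\prod_i\frac{-\ii^{\,\xi_i+1}}{2m\xi_i\sin(\xi_i\lambda/2)}.
\end{equation}
\end{Theorem}

Together, Theorems \ref{thm:1} and \ref{thm:2} give every $G^\bullet_{\mubar}(\tau)$ in terms of $\Phi^\bullet$, which is computed in Proposition \ref{prop:rubber}.

\subsection{The local $\cB\bZ_m$ gerbe}
As in \cite{Zong}, the vertex can be applied to the total space of $L(-1)\oplus L^{-1}(-1)$ over $\cY$. Put
$$C^\bullet_d=\sum_{\chi,\gamma}\lambda^{-\chi+l(\gamma)}\frac{x_\gamma}{\gamma!}\int_{[\Mbar^\bullet_{\chi,\gamma}(\cY,d)]^\vir}e\big(R^1\pi_*f^*(L(-1)\oplus L^{-1}(-1))\big).$$

\begin{Theorem}\label{thm:3}
For every $\tau$,
$$C^\bullet_d=\sum_{|\mubar|=d}G^\bullet_{\mubar}(\tau)\,Z_{\mubar}\,G^\bullet_{-\mubar}(-\tau-1).$$
\end{Theorem}

The formula in \cite[Theorem 3]{Zong} has $\tau=0$, and has $(-1)^{d-l'(\mubar)}G^\bullet_{-\mubar}(0)$ in place of $G^\bullet_{-\mubar}(-1)$. The two versions agree for $m\leq2$. They differ for $m=3$, so the version in \cite{Zong} needs this correction; see Remark \ref{rem:correction}.

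\section{Moduli Spaces of Relative Stable Maps}

\subsection{The moduli spaces}
We use twisted stable maps to $\cY$ with non-relative markings of monodromies $\gamma$; see \cite{AF,GV} for the relative theory. The domain $C$ may be disconnected, each of its connected components has positive degree, and $\chi=2\chi(\cO_C)$. Relative markings are labeled, and a weighted partition of the degree $d$ records their coarse contact orders and their monodromies. The spaces and their virtual dimensions are as follows.
$$\begin{array}{lll}
\Mbar^\bullet_{\chi,\gamma}(\cY,d)&\text{absolute maps}&-\chi+2d+l(\gamma)\\[2pt]
\Mbar^\bullet_{\chi,\gamma}(\cY,\mubar)&\text{relative to }\infty&-\chi+d+l(\mubar)+l(\gamma)\\[2pt]
\Mbar^\bullet_{\chi,\gamma}(\cY,\nubar,\mubar)&\text{relative to }0\text{ and }\infty\quad&N\\[2pt]
\Mbar^{\sim}_{\chi,\gamma}(\nubar,\mubar)&\text{rubber maps}&N-1
\end{array}$$
We write $\pi$ for the universal curve and $f$ for the universal map followed by the contraction to $\cY$.

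For a line bundle $M$ on $C$, orbifold Riemann-Roch \cite[Theorem 7.2.1]{AGV} states that
$$\chi(C,M)=\frac\chi2+\deg M-\sum_{\text{markings}}\age M.$$
Mumford's relation for $\bZ_m$-covers \cite{BGP} states that
\begin{equation}\label{eq:mumford}
\Lambda^L(w)\Lambda^{L^{-1}}(-w)=w^{\rk E^L}(-w)^{\rk E^{L^{-1}}}.
\end{equation}

\subsection{The torus action}
Let $\bC^*$ act on $\bP^1$ with tangent weights $u$ at $0$ and $-u$ at $\infty$. A \emph{tube} of type $(n,k)$ is a cover of $\cY$ of degree $n$, totally ramified over $0$ and $\infty$ and unramified elsewhere, with monodromy $-k$ at $0$ and $k$ at $\infty$. It has $mn$ automorphisms.

A fixed map consists of tubes, whose types form a weighted partition $\sibar$, together with curves $C_0$ and $C_\infty$ over $0$ and $\infty$. The curve $C_0$ meets the tubes with profile $\sibar$, and $C_\infty$ meets them with profile $-\sibar$. Each of these two curves is a rubber map if it lies over a relative point, and a union of stable maps to $\cB\bZ_m$ otherwise. The fixed loci are indexed by $\sibar$, a splitting $\chi=\chi_0+\chi_1-2l(\sibar)$, and a distribution $\gamma=\gamma^0\sqcup\gamma^1$ of the markings.

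We use the virtual localization formula \cite{GP,GV}, with the factor $m$ for each node of a map to a $\bZ_m$-gerbe \cite{AF,Joh,Liu}. It states that an equivariant integral is a sum over these data of integrals over the product of the moduli spaces of $C_0$ and $C_\infty$. In each term the restricted integrand is multiplied by the following factors.
\begin{enumerate}
\item[(L1)] The factor $1/Z_{\sibar}$.
\item[(L2)] For each relative point, of tangent weight $w$, the factor $\prod_i(m\sigma_i)/(w-\psi)$. Here $\psi$ is the target class at the end of the rubber that meets the tubes.
\item[(L3)] For each non-relative fixed point, of tangent weight $w$, the factor
$$\prod_v\frac{\Lambda_v^{\cO}(w)}{w}\cdot\prod_i\frac{mw}{w/\sigma_i-\bar\psi_i}\cdot\prod_i\frac{\sigma_i^{\sigma_i}}{\sigma_i!\,w^{\sigma_i}},$$
where $v$ runs over the connected components over that point.
\end{enumerate}
Unstable components in (L3) are evaluated by \eqref{eq:unstable}. An unexpanded target in (L2) is treated as a rubber of index $0$. With the convention after \eqref{eq:R}, we then have for every $N\geq0$
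\begin{equation}\label{eq:geom}
\int_{[\Mbar^{\sim}_{\chi,\gamma}(\nubar,\mubar)]^\vir}\frac1{w-\psi^0}=|\Aut(\nubar)||\Aut(\mubar)|\,w^{-N}R_{\chi,\gamma}(\nubar,\mubar).
\end{equation}
In both degenerate cases we picture contracted rational components in place of the missing curves. This does not change the cohomology of any bundle pulled back from $\cY$.

\subsection{The auxiliary integral}
Put $W=L\oplus L^{-1}(-1)$. On $\Mbar^\bullet_{\chi,\gamma}(\cY,\mubar)$, let $D$ be the divisor of relative markings with trivial monodromy, and put
$$V=R^1\pi_*\big((f^*L)(-D)\big)\oplus R^1\pi_*f^*\big(L^{-1}(-1)\big).$$
Neither line bundle has sections on a fiber of $\pi$. Indeed, a nonzero section of the torsion bundle $f^*L$ on a connected component trivializes it there. That component then meets $D$, and the section does not vanish on $D$. The $m$-th power of a section of the second bundle is a section of $f^*\cO(-m)$, which is zero because each connected component has positive degree.

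So $V$ is a vector bundle. By Riemann-Roch its rank is $-\chi+d+l(\mubar)+l(\gamma)$, which is the virtual dimension. Hence
$$K_{\chi,\mubar,\gamma}=\frac1{|\Aut(\mubar)|}\int_{[\Mbar^\bullet_{\chi,\gamma}(\cY,\mubar)]^\vir}e(V)$$
is a number that does not depend on any equivariant lift.

We give the two summands of $W$ the weights $(\tau,-\tau-u)$ at $0$ and $(\tau,-\tau)$ at $\infty$. Here $\tau$ is the parameter of a second torus, which scales the fibers. The restriction sequence for $D$ gives, on each fixed locus,
\begin{equation}\label{eq:V}
e(V)=\tau^{l'(\mubar)}\,e(-R\pi_*f^*W).
\end{equation}

\section{Rubber Calculus}

Define operators on polynomials in the $p_{(n,k)}$ by
\begin{align*}
\Delta&=\frac12\sum_{\substack{i,j\geq1\\k,l\in\bZ_m}}\Big((i+j)\,p_{(i,k)}p_{(j,l)}\frac{\partial}{\partial p_{(i+j,k+l)}}+mij\,p_{(i+j,k+l)}\frac{\partial^2}{\partial p_{(i,k)}\partial p_{(j,l)}}\Big),\\
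D_a&=\sum_{n,k}n\,p_{(n,k-a)}\frac{\partial}{\partial p_{(n,k)}},\qquad\qquad A(x)=\Delta+\sum_{a=1}^{m-1}x_aD_a .
\end{align*}
They preserve the size of weighted partitions, and they visibly commute with the substitution $p_{\mubar}\mapsto p_{T^s\mubar}$. We write $[p_{\mubar}]F$ for the coefficient of $p_{\mubar}$ in $F$.

\begin{proposition}\label{prop:rubber}
$Z_{\nubar}\,\Phi^\bullet_{-\nubar,\mubar}(t;x)=[p_{\mubar}]\,e^{tA(x)}p_{\nubar}$.
\end{proposition}

\begin{proof}
Define operators $R_N$ by
$$R_Np_{\nubar}=\sum Z_{\nubar}\,R_{\chi,\gamma}(-\nubar,\mubar)\frac{x_\gamma}{\gamma!}\,p_{\mubar},$$
where the sum is over all $(\chi,\gamma,\mubar)$ of index $N$. Define $R'_N$ in the same way with $\psi^\infty$ in place of $\psi^0$. Then $R_0=R'_0=1$, and we must show that $R_N=A(x)^N/N!$.

Consider a map in $\Mbar^\bullet_{\chi,\gamma}(\cY,-\nubar,\mubar)$. Take the branch divisor \cite{FnP} of its coarse map, subtract $(d-l(\nubar))[0]+(d-l(\mubar))[\infty]$, and add the images of the $l(\gamma)$ non-relative markings. This defines an equivariant morphism
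$$\br:\Mbar^\bullet_{\chi,\gamma}(\cY,-\nubar,\mubar)\to\mathrm{Sym}^N\bP^1=\bP^N.$$
It sends a fixed map whose rubbers over $0$ and $\infty$ have indices $a$ and $b$ to the point $a[0]+b[\infty]$.

Fix $a+b=N$, and compute $\int\br^*[\mathrm{pt}]$ with the equivariant class of the point $a[0]+b[\infty]$. This class restricts to $a!\,b!\,u^a(-u)^b$ at that point and to zero at the other fixed points. Apply (L1), (L2), and \eqref{eq:geom} together with its analogue for $\psi^\infty$. The powers of $u$ cancel, and the two rubber integrals are joined by the factor $Z_{\sibar}$. Summing over all $(\chi,\gamma)$ of index $N$, we get
$$\sum_{\chi,\gamma}\frac{Z_{\nubar}}{|\Aut(\nubar)||\Aut(\mubar)|}\frac{x_\gamma}{\gamma!}\int\br^*[\mathrm{pt}]=a!\,b!\,[p_{\mubar}]R_bR'_a\,p_{\nubar}.$$
So $a!\,b!\,R_bR'_a$ depends only on $a+b$. Comparing $a=0$ with $a=N$ gives $R'_N=R_N$. Comparing $a=0$ with $a=1$ then gives $NR_N=R_{N-1}R_1$. Hence $R_N=R_1^N/N!$.

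It remains to compute $R_1$. The index is a sum of nonnegative contributions from the connected components of the domain. In a rubber map of index $1$ the target is irreducible, by stability, and all connected components but one are unmarked tubes. The remaining component is a smooth rational curve with three markings. Given contact orders of equal total over $0$ and $\infty$, and monodromies with sum zero, it is unique up to scaling the target. It is unobstructed and has $m$ automorphisms.

After multiplication by $Z_{\nubar}/|\Aut(\nubar)|=\prod m\nu_i$, each tube therefore has weight $1$. The remaining component acts on $\nubar$ in one of three ways.
\begin{itemize}
\item It carries a non-relative marking of monodromy $a$ and turns $(n,k)$ into $(n,k-a)$, with weight $mn/m=n$.
\item It cuts $(i+j,k+l)$ into $(i,k)$ and $(j,l)$, with weight $m(i+j)/m=i+j$.
\item It joins $(i,k)$ and $(j,l)$ into $(i+j,k+l)$, with weight $m^2ij/m=mij$.
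\end{itemize}
The factor $1/|\Aut(\mubar)|$ removes the labels over $\infty$. Thus $R_1=A(x)$.
\end{proof}

The equality $R'_N=R_N$ also shows that $\Phi^\bullet_{\nubar,\mubar}=\Phi^\bullet_{\mubar,\nubar}$, so it does not matter which of the two profiles is placed over $0$ in \eqref{eq:R}.

\section{Virtual Localization}

We compute $K_{\chi,\mubar,\gamma}$ with $u=1$. Fix a locus with tubes $\nubar$, and let $N$ be the index of its rubber. By the normalization sequence, $e(-R\pi_*f^*W)$ is the product of the corresponding classes for $C_0$, for the tubes and for $C_\infty$, and of $e(H^0(q,f^*W))$ for each node $q$ joining them. A node with nontrivial monodromy contributes $1$. A node with trivial monodromy contributes $-\tau(\tau+1)$ over $0$ and $-\tau^2$ over $\infty$.

\subsection{Contribution of the vertex}
On a tube of type $(n,k)$, the bundle $f^*(L^{-1}(-1))$ has age $k/m$ at $0$. In the coarse coordinate $z$, its sections away from $0$ and $\infty$ are spanned by the $z^{j+k/m}$, $j\in\bZ$, of weights $-\tau-1-(j+k/m)/n$. Those that have a pole at both ends form a basis of $H^1$. Their weights are the ones strictly between $-\tau-1$ and $-\tau$, namely
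\begin{equation}\label{eq:weights}
-\tau-\frac{j+k/m}{n},\qquad j\in\bZ,\quad0<j+\frac km<n.
\end{equation}
Multiply these weights by the factor $n^n/n!$ of (L3) and by the contribution of the node over $0$. Whether or not $k=0$, the result is $(-1)^nP_{(n,k)}(\tau)$.

A connected component of $C_0$ contributes $(-\tau(\tau+1))^{-\delta}\Lambda^L(\tau)\Lambda^{L^{-1}}(-\tau-1)$. The rest of (L3) is $\prod_v\Lambda_v^{\cO}(1)\prod_im\nu_i/(1-\nu_i\bar\psi_i)$. By \eqref{eq:G}, the product of all the factors so far integrates to
\begin{equation}\label{eq:half}
\ii^{\,d-\epsilon(\nubar)}\,Z_{\nubar}\,G^\bullet_{\chi_0,\nubar,\gamma^0}(\tau).
\end{equation}

\subsection{Contribution of the rubber}
On a tube with $k\neq0$, the bundle $f^*L$ has no cohomology. On a tube with $k=0$ it is trivial and contributes $\tau^{-1}$. Together with the nodes over $\infty$, this gives $(-\tau)^{l'(\nubar)}$.

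By \eqref{eq:mumford}, the curve $C_\infty$ contributes $\tau^a(-\tau)^b$, where $a=-\chi(C_\infty,f^*L)$ and $b=-\chi(C_\infty,f^*L^{-1})$. Its markings have the monodromies of $-\nubar$, $\mubar$ and $\gamma^1$. At a marking of monodromy $k$, twice the age of $L^{-1}$ is $1-\epsilon(k)$, and $1-\epsilon(-k)+2\delta_{0,k}=1+\epsilon(k)$. So Riemann-Roch gives
$$a+b=N-l'(\nubar)-l'(\mubar),\qquad 2b+2l'(\nubar)=N+\epsilon(\nubar)-\epsilon(\mubar)-\epsilon(\gamma^1).$$
With the factor $\tau^{l'(\mubar)}$ of \eqref{eq:V}, these terms multiply to
\begin{equation}\label{eq:other}
(-1)^{b+l'(\nubar)}\tau^N=(\ii\tau)^N\,\ii^{\,\epsilon(\nubar)-\epsilon(\mubar)-\epsilon(\gamma^1)}.
\end{equation}
Finally, by \eqref{eq:geom}, the factors (L1), (L2) and $1/|\Aut(\mubar)|$ integrate to
\begin{equation}\label{eq:last}
(-1)^NR_{\chi_1,\gamma^1}(-\nubar,\mubar).
\end{equation}

\subsection{Proof of Theorem \ref{thm:1}}
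Multiply \eqref{eq:half}, \eqref{eq:other} and \eqref{eq:last}, and sum over the fixed loci. Since $-\chi+l(\mubar)+l(\gamma)=\big(-\chi_0+l(\nubar)+l(\gamma^0)\big)+N$, we obtain
$$\ii^{\,\epsilon(\mubar)-d}\sum_{\chi,\gamma}\lambda^{-\chi+l(\mubar)+l(\gamma)}K_{\chi,\mubar,\gamma}\frac{x_\gamma}{\gamma!}
=\sum_{|\nubar|=d}\Phi_d^{\mubar,\nubar}(\tau)\,G^\bullet_{\nubar}(\tau).$$
The left side does not depend on $\tau$. Each coefficient on the right is a polynomial in $\tau$, and $\Phi_d(0)$ is the identity. Hence $\Phi_d(\tau)G_d(\tau)=G_d(0)$. By Proposition \ref{prop:rubber}, $\Phi_d(\tau)$ is the matrix of $e^{-\ii\tau\lambda A(\tilde x)}$, so its inverse is $\Phi_d(-\tau)$. \qed

\medskip
In operator form, the theorem reads
\begin{equation}\label{eq:flow}
G^\bullet(\tau)=e^{\ii\tau\lambda A(\tilde x)}\,G^\bullet(0).
\end{equation}

\section{Determination of the Initial Value}

\subsection{Zeros of the disk factor}
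We first use the zero of $P_{(n,0)}$ at $\tau=0$, and then the zeros of the disk factors between $-1$ and $0$.

\begin{lemma}\label{lem:untw}
The identities \eqref{eq:untw} hold.
\end{lemma}

\begin{proof}
The contribution of each component of the moduli space to \eqref{eq:G} is divisible by $\tau^{l'(\mubar)-\delta}$. So at $\tau=0$ it vanishes unless $l'(\mubar)=\delta$. If both are $0$, then $\mubar$ is twisted. If both are $1$, the cover is trivial, so $\gamma=\emptyset$ and $\mubar=\{(n,0)\}$.

In the second case the component has degree $1/m$ over $\Mbar_{g,1}$, and all three Hodge bundles are the ordinary one. By \eqref{eq:mumford}, the numerator in \eqref{eq:G} becomes $\lambda_g$. Therefore
$$G_{g,\{(n,0)\},\emptyset}(0)=-\frac{\ii^{\,n+1}}{m}\,n^{2g-2}b_g,\qquad b_0=1,\quad b_g=\int_{\Mbar_{g,1}}\lambda_g\psi_1^{2g-2}.$$
Faber and Pandharipande \cite{FaP} proved that $\sum_g b_gt^{2g}=(t/2)/\sin(t/2)$. It follows that
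$$G(0)=\sum_{n\geq1}\frac{-\ii^{\,n+1}}{2mn\sin(n\lambda/2)}\,p_{(n,0)}+\big(\text{a series in the }p_{(n,k)}\text{ with }k\neq0\big).$$
Exponentiating gives both identities.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $0<s<m$. If $\nubar$ has a part $(n,k)$ with $k\equiv ns\pmod m$, then $G^\bullet_{\nubar}(-s/m)=0$.
\end{lemma}

\begin{proof}
Write $ns=k+jm$. Then $0\leq j<n$, and the factor $n\tau+k/m+j$ of \eqref{eq:disk} vanishes at $\tau=-s/m$. At this point $\tau(\tau+1)\neq0$. By \eqref{eq:G}, the variable $p_{(n,k)}$ does not occur in $G(-s/m)$, so it does not occur in $\exp G(-s/m)$.
\end{proof}

\subsection{A triangular matrix}
For $\etabar\in B_d$, define the linear functional
$$\ell_{\etabar}(F)=[p_{\etabar^\flat}]\exp\Big(-\frac{\ii\,s(\etabar)\lambda}{m}A(\tilde x)\Big)F .$$

\begin{lemma}\label{lem:inv}
Let $\etabar$ and $\thbar$ run over the twisted partitions of a fixed positive size. Then $\det\big(\ell_{\etabar}(p_{\thbar})\big)\neq0$.
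\end{lemma}

\begin{proof}
We may assume $m\geq2$. The entries are power series in the independent variables $y_0=-\ii\lambda/m$ and $y_a=y_0\tilde x_a$, $1\leq a<m$. So it suffices to prove the claim after setting $y_1=y$ and all the other $y_a$ equal to zero. Row $\etabar$ then becomes $v_{\etabar}(s(\etabar)y)$, where
$$v_{\etabar}(z)=\big([p_{\etabar^\flat}]\,e^{zD_1}p_{\thbar}\big)_{\thbar}.$$
Let $S$ be the span of the rows over $\bC((y))$.

Fix $\etabar$, with leading part $(n,h)$ and with $c$, $\rho$ and $s_j$ as in Section 1.1.2. We claim that $v_{\etabar}(s_jy)\in S$ for $0\leq j\leq\rho$. For $j=\rho$ this is row $\etabar$. For $j<\rho$, let $\etabar'$ be obtained from $\etabar$ by replacing $(n,h)$ with $(n,h-\rho+j)$. Suppose first that $h-\rho+j\neq0$. Then $\etabar'$ is twisted, and the new part is its leading part, because the residue $j$ is smaller than $\rho$. Hence $(\etabar')^\flat=\etabar^\flat$ and $s(\etabar')=s_j$, so $v_{\etabar}(s_jy)$ is row $\etabar'$. If instead $h-\rho+j=0$, then $j=0$, $s_0=0$ and $\etabar^\flat$ contains $(n,0)$. In that case $v_{\etabar}(s_jy)=v_{\etabar}(0)=0$, since every $\thbar$ is twisted. This proves the claim.

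Consequently $S$ contains the divided difference
$$w_{\etabar}=\frac{\rho!}{y^{\rho}}\sum_{j=0}^{\rho}\frac{v_{\etabar}(s_jy)}{\prod_{0\leq i\leq\rho,\,i\neq j}(s_j-s_i)}
=\big([p_{\etabar^\flat}]\,D_1^{\rho}\,p_{\thbar}\big)_{\thbar}+O(y).$$
The coefficients of $D_1$ are positive. So $[p_{\etabar^\flat}]D_1^\rho p_{\thbar}\neq0$ exactly when $\thbar$ arises from $\etabar^\flat$ in $\rho$ steps, each of which adds $1\in\bZ_m$ to the weight of one part. If all the steps are applied to the part $(n,h-\rho)$, then $\thbar=\etabar$. Otherwise $\thbar$ has a part $(n,h-\rho+j)$ with $0\leq j<\rho$. Its largest part size is still $n$, so $\rho(\thbar)\leq j<\rho(\etabar)$.

Order the twisted partitions by increasing $\rho$. Modulo $y$, the vectors $w_{\etabar}$ then form a triangular matrix with positive diagonal. Hence they are linearly independent, and $S$ is the whole space.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}
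Put $G^{\un}=\sum_{\xibar\text{ untwisted}}G^\bullet_{\xibar}(0)\,p_{\xibar}$. Lemma \ref{lem:untw} gives \eqref{eq:untw}, and hence
\begin{equation}\label{eq:factor}
G^\bullet(0)=G^{\un}+\sum_{\thbar\neq\emptyset\text{ twisted}}G^\bullet_{\thbar}(0)\,G^{\un}p_{\thbar}.
\end{equation}
Let $(\mubar,s)\in C_d$ correspond to $\etabar\in B_d$, so that $T^s\mubar=\etabar^\flat$. The shift $T^s$ preserves $Z_{\nubar}$ and commutes with $A(\tilde x)$. So Proposition \ref{prop:rubber} gives
$$Z_{\nubar}\,\Phi^\bullet_{-T^{-s}\nubar,\mubar}(t;\tilde x)=[p_{\mubar}]\,e^{tA(\tilde x)}p_{T^{-s}\nubar}=[p_{\etabar^\flat}]\,e^{tA(\tilde x)}p_{\nubar}.$$
Thus the entry \eqref{eq:matrix} equals $\ell_{\etabar}(G^{\un}p_{\thbar})$. By \eqref{eq:factor} and \eqref{eq:flow}, the entry of $\tilde\Phi_dG'_d-\beta_d$ in row $(\mubar,s)$ is
$$\ell_{\etabar}\big(G^\bullet(0)\big)=G^\bullet_{\etabar^\flat}(-s/m).$$
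This is zero by Lemma \ref{lem:zero}, because $\etabar^\flat$ has the part $(n,h-\rho)$ and $h-\rho\equiv ns\pmod m$. Hence $\tilde\Phi_dG'_d=\beta_d$.

Finally, $\ell_{\etabar}(G^{\un}p_{\thbar})$ is zero for $|\thbar|>|\etabar|$ and equals $\ell_{\etabar}(p_{\thbar})$ for $|\thbar|=|\etabar|$. So $\tilde\Phi_d$ is block triangular, and its diagonal blocks are invertible by Lemma \ref{lem:inv}. \qed

\begin{remark}
Lemma \ref{lem:inv} is needed only because Theorem \ref{thm:2} prescribes which equations to use. To determine the vertex, one can instead choose any part $(n,h)$ of each $\etabar\in B_d$. The factor with $j=0$ in \eqref{eq:disk} gives $G^\bullet_{\etabar}(-h/(mn))=0$. By \eqref{eq:flow} and \eqref{eq:factor}, these equations form a block triangular system for $G'_d$ whose diagonal blocks are the identity modulo $\lambda$.
\end{remark}

\section{An Example}

Let $m=2$ and $d=1$, and write $x=x_1=\tilde x_1$. Then $\Delta$ acts by zero and $D_1$ exchanges $p_{(1,0)}$ and $p_{(1,1)}$. Since $P_{(1,1)}(\tau)=\tau+\frac12$, equation \eqref{eq:flow} gives
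$$0=G^\bullet_{\{(1,1)\}}(-\tfrac12)=\cos\frac{\lambda x}2\;G^\bullet_{\{(1,1)\}}(0)-\ii\sin\frac{\lambda x}2\;G^\bullet_{\{(1,0)\}}(0).$$
By \eqref{eq:untw}, $G^\bullet_{\{(1,0)\}}(0)=1/(4\sin(\lambda/2))$. Therefore
$$G^\bullet_{\{(1,1)\}}(0)=\frac{\ii\,\tan(\lambda x/2)}{4\sin(\lambda/2)},$$
in agreement with \cite[\S 5.1]{Zong}.

\section{Invariants of the Local $\cB\bZ_m$ Gerbe}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Localize on $\Mbar^\bullet_{\chi,\gamma}(\cY,d)$ with $u=1$. Give the summands of $L(-1)\oplus L^{-1}(-1)$ the weights $(\tau,-\tau-1)$ at $0$ and $(\tau+1,-\tau)$ at $\infty$, and fix a locus with tubes $\mubar$. The argument for \eqref{eq:weights} shows that on each tube the weights of $H^1(f^*(L(-1)))$ are the negatives of those of $H^1(f^*(L^{-1}(-1)))$. So, at the cost of a sign $(-1)^{d-l'(\mubar)}$, we may assign one copy of the weights \eqref{eq:weights} to each end of each tube.

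The factors over $0$ then give \eqref{eq:half} with $\nubar=\mubar$. By Riemann-Roch, the product of these factors has degree equal to the dimension of the moduli space of $C_0$. Its integral is therefore homogeneous of degree zero in the weights, and the same holds over $\infty$. After all weights are negated, the factors over $\infty$ give \eqref{eq:half} with $-\mubar$ and $-\tau-1$ in place of $\nubar$ and $\tau$. Including (L1), the locus contributes
$$(-1)^{d-l'(\mubar)}\,\ii^{\,2d-\epsilon(\mubar)-\epsilon(-\mubar)}\;G^\bullet_{\chi_0,\mubar,\gamma^0}(\tau)\,Z_{\mubar}\,G^\bullet_{\chi_1,-\mubar,\gamma^1}(-\tau-1).$$
Since $\epsilon(\mubar)+\epsilon(-\mubar)=2l'(\mubar)$, the prefactor is $1$. Summing over the fixed loci proves the theorem.
\end{proof}

\begin{remark}\label{rem:correction}
For $m\leq2$ we have $L\cong L^{-1}$ and $P_{(n,k)}(-\tau-1)=(-1)^{n-\delta_{0,k}}P_{(n,k)}(\tau)$. Hence $G^\bullet_{-\mubar}(-1)=(-1)^{d-l'(\mubar)}G^\bullet_{-\mubar}(0)$, and we recover \cite[Theorem 3]{Zong}.

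For $m=3$ and $d=1$, the terms of \eqref{eq:G} that contribute to the coefficient of $\lambda^0x_1x_2$ in $C^\bullet_1$ are
\begin{align*}
G^\bullet_{\{(1,0)\}}(\tau)&=\frac1{3\lambda}-\frac{\tau(\tau+1)}3\,\lambda x_1x_2+\cdots,\\
G^\bullet_{\{(1,k)\}}(\tau)&=\frac{\ii^{\,2k/3}}3\Big(\tau+\frac k3\Big)x_{3-k}+\cdots\qquad(k=1,2).
\end{align*}
By Theorem \ref{thm:3}, this coefficient is
$$\tfrac13\Big((\tau+\tfrac13)^2+(\tau+\tfrac23)^2-2\tau(\tau+1)\Big)=\tfrac5{27},$$
which is independent of $\tau$, as it must be. The formula printed in \cite[Theorem 3]{Zong} gives $\frac4{27}$.
\end{remark}

\end{document}
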